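\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}

\begin{document}

\title[Harnack inequalities by differentiation along a geodesic]{Harnack inequalities for curvature flows by differentiation along a geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack estimates of Bryan, Ivaki and Scheuer for strictly convex hypersurfaces moving in Euclidean, Minkowski, spherical and de Sitter spaces, and in non-negatively curved locally symmetric Einstein manifolds. Their pseudo-Harnack inequalities follow as well. At a spatial minimum of the Harnack quantity we differentiate the speed twice along one ambient geodesic. After a change of the time variable, this geodesic is tangent to the kernel of the Hessian of the arrival time, and the calculation reduces to the Ricci identity. We also correct a sign in the borderline case of homogeneity $-1$.
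\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N^{n+1}$, $n\geq 2$, carry a metric $\ip{\cdot}{\cdot}$ which is either Riemannian ($\sigma=1$) or Lorentzian ($\sigma=-1$), and let $M^n$ be a connected manifold. We consider smooth families $x\colon M\times(0,T^*)\to N$ of spacelike immersions with
\begin{equation}\label{Flow}
\dot x=-\sigma f\nu ,
\end{equation}
where $\nu$ is a unit normal, $\ip{\nu}{\nu}=\sigma$, and the speed $f$ has no zeros. The hypersurfaces $M_t=x(M,t)$ are always \emph{strictly convex}: the second fundamental form $h$ with respect to $\nu$ is positive definite. Its eigenvalues are denoted by $\kappa_i$ and its inverse by $b$. A differential Harnack inequality is a bound, independent of the initial data, for
\begin{equation}\label{u}
u:=\frac{\partial_tf-b(\nabla f,\nabla f)}{f}.
\end{equation}

Bryan, Ivaki and Scheuer \cite{BIS} established such bounds in several ambient spaces. Our purpose is to derive their four main results, \cite[Thms.~1.1, 1.6, 1.7, 1.9]{BIS}, from one short calculation.\footnote{We quote statements and numbers from the arXiv version of \cite{BIS}.} Throughout, $F$ is a smooth, positive, symmetric, $1$-homogeneous function on $\Gamma_+=\{\kappa\in\R^n:\kappa_i>0\}$ with $F_i:=\partial F/\partial\kappa_i>0$. It is \emph{inverse concave} (\emph{inverse convex}) if
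\[
\tilde F(r_1,\dots,r_n):=F(r_1^{-1},\dots,r_n^{-1})^{-1}
\]
is concave (convex).

We begin with the flat spaces, where $s=\sigma\ip{x}{\nu}$ is the support function. A solution in the Minkowski space $\R^{n,1}$ is \emph{co-compact} if it is embedded and a group $G$ of future preserving isometries maps each $M_t$ onto itself, acting properly discontinuously and with compact quotient. We write $G_*$ for the group of linear parts of $G$, and call the solution \emph{standard} if $G=G_*$.

\begin{thm}\label{Flat}
Let $p\neq0$ and $f=\sgn(p)\varphi(s)\psi(\nu)F^p$, where $\varphi$ and $\psi$ are smooth and positive. Let $x$ be a strictly convex solution of \eqref{Flow} in one of the following settings:
\begin{enumerate}
\item $N=\R^{n+1}$, $M$ is compact, and either $\varphi\equiv1$ or $s>0$;
\item $N=\R^{n,1}$, the solution is co-compact, $\psi$ is $G_*$-invariant, and either $\varphi\equiv1$ or the solution is standard with $s>0$.
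\end{enumerate}
For $p\neq-1$ assume that
\begin{equation}\label{phi}
\sigma\varphi_s\leq0,\qquad \frac{p+1}{p}\Big(\varphi\varphi_{ss}+\frac{1-p}{p}\varphi_s^2\Big)\geq0 .
\end{equation}
If $p>-1$ and $F$ is inverse concave, then
\begin{equation}\label{Harnack}
\partial_tf-b(\nabla f,\nabla f)+\frac{p}{(p+1)t}f\geq0 .
\end{equation}
If $p<-1$ and $F$ is inverse convex, the opposite inequality holds.

For $p=-1$ and $\varphi\equiv1$, the function $\sup_Mu$ is non-increasing if $F$ is inverse concave, and $\inf_Mu$ is non-decreasing if $F$ is inverse convex.
\end{thm}

\begin{rem}\label{Sign}
In \cite[Thm.~1.1]{BIS} the two hypotheses of the case $p=-1$ are interchanged. Example~\ref{Counter} shows that both assertions fail in that form. For $p\neq-1$ we have taken the hypothesis on $F$ from the standing assumptions in \cite[Sec.~2]{BIS}; in the theorem itself, $p<-1$ is misprinted as $p>-1$.
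\end{rem}

In Euclidean space, estimates of this kind go back to Chow \cite{Chow}, Hamilton \cite{Hamilton} and Andrews \cite{Andrews}. The next two theorems concern curved spaces. For the sphere they were first proved in \cite{BI} and \cite{BISsphere}.

\begin{thm}\label{Einstein}
Let $N$ be Riemannian, locally symmetric and Einstein, with non-negative sectional curvature and scalar curvature $\bar R$. Every compact, strictly convex solution of $\dot x=-H\nu$ satisfies
\[
\partial_tH-b(\nabla H,\nabla H)-\frac{\bar R}{n+1}H+\frac{H}{2t}\geq0 .
\]
\end{thm}

\begin{thm}\label{Spaceform}
Let $N$ have constant sectional curvature $1$, and let $f=F^p$ with $F$ convex and $0<p\leq1$. Let $x$ be a compact, strictly convex solution of \eqref{Flow}. If $N$ is Lorentzian, assume also that $\kappa_i\leq1$ for all $i$. Then \eqref{Harnack} holds.
\end{thm}

We do not consider the anisotropic variants of these two theorems mentioned in \cite[Rem.~1.8]{BIS}. The last result is the pseudo-Harnack inequality for expanding flows.

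\begin{thm}\label{Pseudo}
Let $f=-F^p$ with $F$ inverse convex and $-1\leq p<0$. Let $x$ be a compact solution of \eqref{Flow}, either in $\mathbb S^{n+1}$ with all $\kappa_i>0$, or in $\mathbb H^{n+1}$ with all $\kappa_i\geq1$. Then
\[
\partial_tF^p+\frac{p}{(p-1)t}F^p\geq0 .
\]
\end{thm}

\subsubsection*{Earlier proofs}
Andrews \cite{Andrews} parametrizes a Euclidean flow by its Gauss map, which makes the calculation very short. In \cite{BIS} this is imitated in curved spaces by following the vector field $Y$ along which $\nu$ is parallel. The evolution equation of $u$ is then reached through seven lemmas, involving two auxiliary connections and evolution equations for several tensors. Some of these tensors are not symmetric, so a calculus of curvature functions on non-selfadjoint operators is needed as well. The later work \cite{BKS} starts from the same evolution equation, and we know of no other proof of the theorems above in their full generality.

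A second approach interprets the Harnack inequality as a convexity property in space-time; see Helmensdorfer and Topping \cite{HT} and the references there. Bourni and Langford \cite{BL} identify the Harnack form with the Hessian of a power of the arrival time. They use Korevaar's concavity maximum principle to obtain \eqref{Harnack} for Euclidean flows with $p>0$ and $\varphi\equiv1$ which contract to a point. Related concavity principles on the sphere and on locally symmetric spaces appear in \cite{LS,AL}.

\subsubsection*{The present proof}
We also use the arrival time, but only at one point $o$, where $u$ has a spatial critical point. Replacing $t$ by a function of $t$ leaves the hypersurfaces unchanged. We use this freedom to make the Hessian of the arrival time annihilate $Y$ at $o$, with an error of second order nearby. Most terms in the Ricci identities then vanish, and we can read off two derivatives of $f$ and $h$ along the ambient geodesic tangent to $Y$. This is Lemma~\ref{Key}. The theorems follow from it by the chain rule and the maximum principle. No tensor evolution equation is derived, and $F$ is only evaluated on symmetric matrices.

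The field $Y$, the tensors $A$ and $\Lambda$ below, the final estimates in curved spaces and the idea of deducing Theorem~\ref{Pseudo} by duality come from \cite{BIS}. Differentiating an equation twice in a null direction of a Hessian is familiar from constant rank theorems \cite{CF,BG}, and a similar exchange of four derivatives underlies Hamilton's matrix Harnack estimate \cite{HamiltonMatrix}. In flat spaces Lemma~\ref{Key} reduces to a form of Andrews' calculation. Remark~\ref{Support} derives that case directly, so a reader interested only in Theorem~\ref{Flat} may skip Sections~\ref{sec:geodesic} and~\ref{sec:dual}.

\section{Notation and preliminaries}

\subsection*{Curvature functions}
We regard $F$ and $\tilde F$ as functions of positive definite symmetric matrices, through the eigenvalues, and use two standard facts. First, these functions are smooth, and at a diagonal matrix $dF(B)=\sum_iF_iB_{ii}$; see \cite[Ch.~2]{Gerhardt}. In particular $dF(B)\geq0$ and $d\tilde F(B)\geq0$ whenever $B\geq0$. Second, a convex (concave) symmetric function of the eigenvalues is a convex (concave) function of the matrix \cite{Davis}.

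\subsection*{The flow as a foliation}
Since $f\neq0$, the map $x$ is a local diffeomorphism from $\cM=M\times(0,T^*)$ to $N$. We pull the metric back to $\cM$ and denote its Levi-Civita connection by $D$. Our conventions for the curvature are
\[
\Rm(Z_1,Z_2)=D^2_{Z_1,Z_2}-D^2_{Z_2,Z_1},\qquad
\Rm(Z_1,Z_2,Z_3,Z_4)=\ip{\Rm(Z_1,Z_2)Z_3}{Z_4}.
\]
A vector is \emph{tangential} if it is tangent to a slice $M\times\{t\}$, and $Z=Z^\top+Z^\perp$ is the splitting into tangential and normal parts. The connection of the slices is $\nabla$. For tangential $X$ we have $\cW X=D_X\nu$ and $h(X,\cdot)=\ip{\cW X}{\cdot}$. A dot stands for $\partial_t$.

On $\cM$, equation \eqref{Flow} says that $\partial_t=-\sigma f\nu$, and hence $\grad t=-\nu/f$. Put
\[
V:=\cW^{-1}\nabla f,\qquad Y:=\partial_t-V .
\]
Then $Yt=1$, $\ip{Y}{\nu}=-f$ and $Yf=uf$.

\begin{lemma}\label{Basic}
Let $k=k(t)$ be smooth and positive, and set
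\[
\eta:=\frac kf\,\nu,\qquad PZ:=D_Z\eta,\qquad w:=u-\frac{\dot k}{k}.
\]
The form $P(Z_1,Z_2)=\ip{PZ_1}{Z_2}$ is symmetric, it equals $kh/f$ on tangential vectors, and
\begin{equation}\label{PY}
PY=-w\eta,\qquad P(Y,Y)=kw .
\end{equation}
For tangential $X$, the vector $AX:=-D_XY$ is tangential. Moreover, $Y$ is the only vector field with $Yt=1$ and $D_Y\nu=0$.
\end{lemma}

\begin{proof}
The field $\eta$ is the gradient of $-\int k\,dt$, so $P$ is symmetric. For tangential $X$,
\[
PX=\frac kf\Big(\cW X-\frac{Xf}{f}\nu\Big),\qquad\text{so}\qquad
P(X,Y)=\frac kf\big(-h(X,V)+Xf\big)=0 .
\]
By symmetry, $PY=\frac kfD_Y\nu-w\eta$ is normal. Since $D_Y\nu$ is tangential, it vanishes, and \eqref{PY} follows. Differentiating $\ip{\eta}{Y}=-k$ in the direction $X$ gives $\ip{\eta}{D_XY}=0$. Uniqueness of $Y$ holds because $\cW$ is invertible.
\end{proof}

\subsection*{The maximum principle}
For a co-compact solution, $G$ preserves the hypersurfaces and their normals, hence also their orthogonal trajectories. Its action on $M$ is therefore independent of $t$ and leaves $f$, $h$ and $u$ invariant. So the following lemma applies to affine functions of $u$ in all our settings.

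\begin{lemma}\label{MP}
Let $v\in C^\infty(\cM)$. Suppose that $M$ is compact, or that $v$ is invariant under a group acting on $M$ with compact quotient.
\begin{itemize}
\item[(i)] If $\dot v\geq v^2$ at every negative spatial minimum of $v$, then $v\geq-1/t$.
\item[(ii)] If $\dot v\geq0$ at every spatial minimum of $v$, then $\min_Mv$ is non-decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<t_1<t_2<T^*$. The function $(t-t_1)v$ attains its minimum on $M\times[t_1,t_2]$. If this minimum were less than $-1$, then at a minimum point we would have $t>t_1$, $v<0$ and
\[
0\geq v+(t-t_1)\dot v\geq v\big(1+(t-t_1)v\big)>0 .
\]
Letting $t_1\to0$ proves (i). In (ii), for each $\varepsilon>0$ the minimum of $v+\varepsilon t$ on $M\times[t_1,t_2]$ must lie at time $t_1$. Now let $\varepsilon\to0$.
\end{proof}

\section{Differentiation along a geodesic}\label{sec:geodesic}

In this section $N$ is locally symmetric, $D\Rm=0$, and $f$ is any speed without zeros. The ambient curvature enters through
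\[
JZ:=\Rm(Z,Y)Y,\qquad \rho:=\sigma\ip{J\nu}{\nu},\qquad
\Lambda(X_1,X_2):=\Rm(Y,X_1,\nu,X_2).
\]
The operator $J$ is selfadjoint.

Fix $o=(\xi_0,t_0)\in\cM$ and let $\gamma$ be the geodesic of $\cM$ starting at $o$ with velocity $Y$. A prime denotes the covariant derivative along $\gamma$. Extend a tangential orthonormal basis $(e_i)$ at $o$ along $\gamma$ by solving
\begin{equation}\label{Frame}
e_i'=-\sigma\ip{e_i}{\nu'}\nu .
\end{equation}
The $e_i$ remain tangential and orthonormal. Thus $h_{ij}=h(e_i,e_j)$ is a curve of symmetric matrices whose eigenvalues are the principal curvatures along $\gamma$. We write $e$ for any linear combination of the $e_i$ with constant coefficients.

\begin{lemma}\label{Key}
If $\nabla u=0$ at $o$, then at this point
\begin{gather}
\nu'=0,\qquad \nu''=(J\nu)^\top,\label{nu}\\
f'=uf,\qquad f''=(\dot u-\rho)f,\label{f}\\
h_{ij}'=h(Ae_i,e_j)+\Lambda(e_i,e_j),\label{h1}\\
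h(e,e)''=f\nabla^2u(e,e)+2h(Ae,Ae)+2\ip{Je}{\cW e}-\rho\,h(e,e).\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Basic} with
\[
k(t)=\exp\int_{t_0}^tu(\xi_0,\tau)\,d\tau .
\]
Then $w(\xi,t)=u(\xi,t)-u(\xi_0,t)$, so at $o$ we have $k=1$, $w=0$ and $dw=0$. Hence \eqref{PY} gives, at $o$ and for every vector $Z$,
\begin{equation}\label{Null}
PY=0,\qquad (D_ZP)Y=-PD_ZY,\qquad (D_ZP)(Y,Y)=0 .
\end{equation}
We combine this with the Ricci identity for $\eta$, which holds everywhere:
\begin{equation}\label{Ricci}
(D_{Z_1}P)Z_2=(D_{Z_2}P)Z_1+\Rm(Z_1,Z_2)\eta .
\end{equation}

\emph{The normal.} At $o$ we have $\eta'=PY=0$ and, because $\gamma$ is a geodesic,
\[
\ip{\eta''}{Z}=(D_YP)(Z,Y)=\Rm(Y,Z,\eta,Y)=\ip{J\eta}{Z}.
\]
Write $\eta=\lambda\nu$ with $\lambda=k/f$. The tangential and normal parts of $\eta'=0$ and $\eta''=J\eta$ are \eqref{nu} and
\begin{equation}\label{lambda}
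\lambda'=0,\qquad \lambda''=\rho\lambda .
\end{equation}
By \eqref{Frame}, it also follows that $e'=0$ and $e''=-(Je)^\perp$ at $o$.

\emph{The speed.} Since $\eta=-k\grad t$, along $\gamma$ we have $k'=-u(\xi_0,t)\ip{\eta}{\gamma'}$. At $o$ there holds $\ip{\eta}{\gamma'}=-1$, $\ip{\eta}{\gamma'}'=0$ and $t'=1$. Therefore $k'=u$ and $k''=\dot u$. Now \eqref{f} follows from $k=\lambda f$ and \eqref{lambda}.

\emph{The second fundamental form.} We differentiate $\lambda h_{ij}=P(e_i,e_j)$. By \eqref{Ricci} and \eqref{Null}, the first derivative at $o$ is
\[
\lambda h_{ij}'=(D_YP)(e_i,e_j)=P(Ae_i,e_j)+\Rm(Y,e_i,\eta,e_j),
\]
which is \eqref{h1}. The second derivative is
\begin{equation}\label{a}
\lambda\big(h(e,e)''+\rho\,h(e,e)\big)=(D^2_{Y,Y}P)(e,e)-2\ip{(Je)^\perp}{Pe}.
\end{equation}
To exchange the pairs $Y,Y$ and $e,e$, we use the derivative of \eqref{Ricci}, then the Ricci identity for $P$, and then the derivative of \eqref{Ricci} again:
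\begin{align*}
(D^2_{Y,Y}P)(e,e)&=(D^2_{Y,e}P)(Y,e)+\Rm(Y,e,PY,e),\\
(D^2_{Y,e}P)(Y,e)&=(D^2_{e,Y}P)(e,Y)+P(Je,e)-P(Y,\Rm(Y,e)e),\\
(D^2_{e,Y}P)(e,Y)&=(D^2_{e,e}P)(Y,Y)+\Rm(Y,e,Pe,Y).
\end{align*}
Only here is $D\Rm=0$ needed. As $PY=0$, the sum of these equations is
\begin{equation}\label{b}
(D^2_{Y,Y}P)(e,e)=(D^2_{e,e}P)(Y,Y)+2\ip{Je}{Pe}.
\end{equation}
Finally, the function $P(Y,Y)=kw$ has a critical point at $o$ and equals $u-u(o)$ on the slice through $o$. Taking its Hessian and using \eqref{Null}, we find
\begin{equation}\label{c}
\begin{split}
\nabla^2u(e,e)&=(D^2_{e,e}P)(Y,Y)+4(D_eP)(Y,D_eY)+2P(D_eY,D_eY)\\
&=(D^2_{e,e}P)(Y,Y)-2\lambda h(Ae,Ae).
\end{split}
\end{equation}
Insert \eqref{b} and \eqref{c} into \eqref{a}. Since $(Pe)^\top=\lambda\cW e$ and $\lambda=1/f$ at $o$, the result is \eqref{h2}.
\end{proof}

\section{The dual flow}\label{sec:dual}

For Theorem~\ref{Pseudo} we use the Gauss map duality of \cite[Chs.~9, 10]{Gerhardt} and \cite[Sec.~4]{BIS}. Since we allow immersions, its local part is enough, and we include the proof. View $N=\mathbb S^{n+1}$ in $\R^{n+2}$ and $N=\mathbb H^{n+1}$ in $\R^{n+1,1}$. The quadric $\tilde N=\{z:\ip zz=1\}$ is the sphere in the first case and the de Sitter space in the second. Both have sectional curvature $1$.

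\begin{lemma}\label{Dual}
Let $x$ be a compact, strictly convex solution of \eqref{Flow} in $\mathbb S^{n+1}$ or $\mathbb H^{n+1}$. Up to time-dependent diffeomorphisms of $M$, the map $\tilde x=\nu$ is a spacelike, strictly convex solution of \eqref{Flow} in $\tilde N$. At corresponding points,
\[
\tilde\cW=\cW^{-1},\qquad \tilde f=-f,\qquad \tilde u=\frac{\partial_tf}{f}.
\]
\end{lemma}

\begin{proof}
For tangential $X$ we have $d\tilde x(X)=dx(\cW X)$. Hence $\tilde x(\cdot,t)$ is a spacelike immersion with unit normal $\tilde\nu=x$ and Weingarten map $\cW^{-1}$. Because $\ip x\nu=0$, its speed is
\[
\tilde f=-\ip{\partial_t\tilde x}{\tilde\nu}=\ip{\nu}{\partial_tx}=-f .
\]
As $M$ is compact, a reparametrization removes the tangential part of $\partial_t\tilde x$. In the original parametrization, $\partial_t\tilde\nu=-f\tilde x$ is orthogonal to $\tilde N$, so $\tilde\nu$ is parallel along $\partial_t$. The characterization in Lemma~\ref{Basic} does not depend on the parametrization, and it gives $\tilde Y=\partial_t$. Thus $\tilde u=\tilde Y\tilde f/\tilde f=\partial_tf/f$.
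\end{proof}

\section{Proofs of the Harnack inequalities}

\subsection*{Flat spaces}

\begin{proof}[Proof of Theorem~\ref{Flat}]
We work at a spatial critical point of $u$. With $\Rm=0$, equations \eqref{h1} and \eqref{h2} combine to the matrix identity $h''=f\nabla^2u+2h'bh'$. Also $x''=0$, since $x\circ\gamma$ is a straight line. So Lemma~\ref{Key} yields
\begin{equation}\label{FlatKey}
\begin{gathered}
\nu'=\nu''=0,\qquad s'=-\sigma f,\qquad s''=0,\\
f'=uf,\qquad f''=\dot uf,\qquad b''=-f\,b(\nabla^2u)b .
\end{gathered}
\end{equation}
We differentiate
\[
\ln|f|=\ln\varphi(s)+\ln\psi(\nu)-p\ln\tilde F(b)
\]
twice. With $y:=-\sigma f\varphi_s/\varphi$ this gives
\[
u=y-p\frac{\tilde F'}{\tilde F},\qquad
\dot u-u^2=f^2\frac{\varphi_{ss}}{\varphi}-y^2+\frac{(u-y)^2}{p}-p\frac{\tilde F''}{\tilde F}.
\]
In other words,
\begin{equation}\label{FlatEv}
\dot u=\frac{p+1}{p}u^2-\frac{2y}{p}u
+\frac{f^2}{\varphi^2}\Big(\varphi\varphi_{ss}+\frac{1-p}{p}\varphi_s^2\Big)-p\frac{\tilde F''}{\tilde F},
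\end{equation}
where $\tilde F''=d^2\tilde F(b',b')+d\tilde F(b'')$.

Let $p\neq-1$ and consider a negative spatial minimum of $v=\frac{p+1}{p}u$. Since $pf>0$, we have $(p+1)b''=-pf\,b(\nabla^2v)b\leq0$. By hypothesis $(p+1)\tilde F$ is concave, and therefore $(p+1)\tilde F''\leq0$. The first condition in \eqref{phi} gives $y/p\geq0$. Multiplying \eqref{FlatEv} by $\frac{p+1}{p}$ and using the second condition, we obtain
\[
\dot v\geq v^2-\frac{2y}{p}v\geq v^2 .
\]
By Lemma~\ref{MP}(i), $v+1/t\geq0$. The claim follows on multiplying by $pf/(p+1)$, which has the sign of $p+1$.

If $p=-1$ and $\varphi\equiv1$, then $f<0$ and \eqref{FlatEv} reads $\dot u=\tilde F''/\tilde F$. At a spatial maximum of $u$ we have $b''\leq0$, so $\dot u\leq0$ if $\tilde F$ is concave. At a spatial minimum we have $b''\geq0$, so $\dot u\geq0$ if $\tilde F$ is convex. Apply Lemma~\ref{MP}(ii) to $-u$ and to $u$, respectively.
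\end{proof}

\begin{rem}\label{Support}
The relations \eqref{FlatKey} can also be obtained from the support function, in the manner of \cite{Andrews}. Use $(\nu,t)$ as local coordinates on $\cM$, so that $Y$ is the time derivative. Let $S=\ip x\nu$, and let $\hat\nabla$ be the connection of $\mathbb S^n$ or $\mathbb H^n$. Then $x=\hat\nabla S+\sigma S\nu$, and hence $b=\hat\nabla^2S+\sigma S\,\mathrm{id}$ is linear in $S$. Moreover $YS=-f$, so $Y^2S=uYS$. At a spatial critical point of $u$ it follows that
\[
(Y^2-uY)s=0,\qquad (Y^2-uY)f=\dot uf,\qquad (Y^2-uY)b=-f\hat\nabla^2u .
\]
At that point $Y$ and $Y^2-uY$ are the first two derivatives along a suitably parametrized curve on which $\nu$ is constant. This curve can replace $\gamma$ in the proof above.
\end{rem}

The next example justifies Remark~\ref{Sign}. It is not used in any proof.

\begin{example}\label{Counter}
Let $N=\R^3$, $p=-1$ and $\varphi\equiv1$. In the coordinates of Remark~\ref{Support}, the flow is the strictly parabolic equation $YS=\psi\tilde F(\hat\nabla^2S+S\,\mathrm{id})$ on $\mathbb S^2$. It has a smooth, strictly convex solution for a short time with $S(\cdot,0)=1$. Let $z$ be the third coordinate on $\mathbb S^2$ and choose
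\[
\tilde F=\sqrt{r_1r_2},\qquad \psi=5-3z^2-z^4 .
\]
At $t=0$ we have $b=\mathrm{id}$, and $Yb=\hat\nabla^2\psi+\psi\,\mathrm{id}$ has eigenvalues $5+3z^2+3z^4$ and $-1-3z^2+15z^4$. Their mean is $u=2+9z^4$. On the equator $u$ is minimal and $\hat\nabla^2u=0$, so there $\dot u=d^2\tilde F(Yb,Yb)=-9$. Thus $\inf u$ drops below its initial value although $F$ is inverse concave.

For $\tilde F=\sqrt{(r_1^2+r_2^2)/2}$ and $\psi=1+3z^2+z^4$, the same calculation gives $u=4-9z^4$ at $t=0$, and $\dot u=9$ on the equator. Thus $\sup u$ rises above its initial value although $F$ is inverse convex.
\end{example}

\subsection*{Convex speeds in locally symmetric spaces}

\begin{lemma}\label{Convex}
Let $D\Rm=0$ and $f=F^p$, with $p>0$ and $F$ convex. At a spatial minimum of $u$, choose the $e_i$ to be principal directions and put
\[
\mu_i:=\frac{F_i\kappa_i}{F},\qquad \beta:=\frac1F\sum_iF_i\Lambda(e_i,e_i).
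\]
Then $\mu_i>0$, $\sum_i\mu_i=1$ and
\begin{equation}\label{ConvexEv}
\dot u\geq\frac{p-1}{p}u^2+\frac2p(u-p\beta)^2+2p\sum_i\mu_i\ip{Je_i}{e_i}+(1-p)\rho .
\end{equation}
\end{lemma}

\begin{proof}
Euler's relation gives $\sum_i\mu_i=1$. Let $a_i=\ip{Ae_i}{e_i}$. By \eqref{f} and \eqref{h1},
\[
\frac up=\frac{F'}{F}=\sum_i\mu_ia_i+\beta,\qquad
\dot u=\rho+\frac{p-1}{p}u^2+p\frac{F''}{F}.
\]
We have $\nabla^2u\geq0$ and $h(Ae_i,Ae_i)\geq\kappa_ia_i^2$. So the convexity of $F$ and \eqref{h2} imply
\[
\frac{F''}{F}\geq\frac1F\sum_iF_ih_{ii}''\geq2\sum_i\mu_ia_i^2+2\sum_i\mu_i\ip{Je_i}{e_i}-\rho .
\]
It remains to use $\sum_i\mu_ia_i^2\geq(\sum_i\mu_ia_i)^2=(u/p-\beta)^2$.
\end{proof}

\subsection*{Einstein spaces}

\begin{proof}[Proof of Theorem~\ref{Einstein}]
Here $p=1$, $f=F=H$ and $\ip{Je_i}{e_i}\geq0$. By the Einstein condition,
\[
\beta=-\frac{\Rc(Y,\nu)}{H}=\frac{\bar R}{n+1}
\]
is constant. So \eqref{ConvexEv} shows that $v=2\big(u-\frac{\bar R}{n+1}\big)$ satisfies $\dot v\geq v^2$ at its spatial minima. Lemma~\ref{MP}(i) gives $v\geq-1/t$, which is the claim.
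\end{proof}

\subsection*{Spaces of constant curvature}

\begin{proof}[Proof of Theorem~\ref{Spaceform}]
From $\Rm(Z_1,Z_2)Z_3=\ip{Z_2}{Z_3}Z_1-\ip{Z_1}{Z_3}Z_2$ and $\ip YY=\sigma f^2+|V|^2$ we get
\[
\Lambda(e_i,e_i)=f,\qquad \rho=|V|^2\geq0,\qquad
\ip{Je_i}{e_i}=\sigma f^2+|V|^2-\ip{V}{e_i}^2\geq\sigma f^2 .
\]
In particular $\beta=\frac fF\sum_iF_i>0$. If $\sigma=-1$, then $\kappa_i\leq1$ implies $F=\sum_iF_i\kappa_i\leq\sum_iF_i$, that is, $\beta\geq f$. In both signatures, therefore, $\beta^2+\sigma f^2\geq0$.

At a negative spatial minimum of $u$ we have $(u-p\beta)^2\geq u^2+p^2\beta^2$. Since $p\leq1$, inequality \eqref{ConvexEv} gives
\[
\dot u\geq\frac{p+1}{p}u^2+2p(\beta^2+\sigma f^2)\geq\frac{p+1}{p}u^2 .
\]
Apply Lemma~\ref{MP}(i) to $v=\frac{p+1}{p}u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Pseudo}]
By Lemma~\ref{Dual}, the dual flow has speed $F(\cW)^p=\tilde F(\tilde\cW)^{-p}$, where $\tilde F$ is convex and $0<-p\leq1$. If $N=\mathbb H^{n+1}$, its principal curvatures lie in $(0,1]$. So Theorem~\ref{Spaceform} applies with exponent $-p$ and yields
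\[
\frac{\partial_tF^p}{F^p}=\tilde u\geq-\frac{p}{(p-1)t}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews}
B.~Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. \textbf{217} (1994), 179--197.

\bibitem{AL}
S.~Aryan and M.~B. Law, \emph{Concavity for elliptic and parabolic equations in locally symmetric spaces with nonnegative curvature}, arXiv:2403.16783.

\bibitem{BG}
B.~Bian and P.~Guan, \emph{A microscopic convexity principle for nonlinear partial differential equations}, Invent. Math. \textbf{177} (2009), 307--335.

\bibitem{BL}
T.~Bourni and M.~Langford, \emph{Differential Harnack inequalities via concavity of the arrival time}, arXiv:1912.06623.

\bibitem{BI}
P.~Bryan and M.~N. Ivaki, \emph{Harnack estimate for mean curvature flow on the sphere}, arXiv:1508.02821.

\bibitem{BISsphere}
P.~Bryan, M.~N. Ivaki, and J.~Scheuer, \emph{Harnack inequalities for evolving hypersurfaces on the sphere}, Comm. Anal. Geom. \textbf{26} (2018), 1047--1077.

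\bibitem{BIS}
P.~Bryan, M.~N. Ivaki, and J.~Scheuer, \emph{Harnack inequalities for curvature flows in Riemannian and Lorentzian manifolds}, J. Reine Angew. Math. \textbf{764} (2020), 71--109; arXiv:1703.07493.

\bibitem{BKS}
P.~Bryan, H.~Kr\"oner, and J.~Scheuer, \emph{Li-Yau gradient estimates for curvature flows in positively curved manifolds}, Methods Appl. Anal. \textbf{27} (2020), 341--358.

\bibitem{CF}
L.~A. Caffarelli and A.~Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. \textbf{52} (1985), 431--456.

\bibitem{Chow}
B.~Chow, \emph{On Harnack's inequality and entropy for the Gaussian curvature flow}, Comm. Pure Appl. Math. \textbf{44} (1991), 469--483.

\bibitem{Davis}
C.~Davis, \emph{All convex invariant functions of hermitian matrices}, Arch. Math. \textbf{8} (1957), 276--278.

\bibitem{Gerhardt}
C.~Gerhardt, \emph{Curvature problems}, Series in Geometry and Topology, vol.~39, International Press, Somerville, MA, 2006.

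\bibitem{HamiltonMatrix}
R.~S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{Hamilton}
R.~S. Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. \textbf{41} (1995), 215--226.

\bibitem{HT}
S.~Helmensdorfer and P.~Topping, \emph{The geometry of differential Harnack estimates}, S\'emin. Th\'eor. Spectr. G\'eom. \textbf{30} (2011--2012), 77--89.

\bibitem{LS}
M.~Langford and J.~Scheuer, \emph{Concavity of solutions to degenerate elliptic equations on the sphere}, Comm. Partial Differential Equations \textbf{46} (2021), 1005--1016.

\end{thebibliography}

\end{document}
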